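# Sharp inviscid limit and viscosity-independent regularity for the periodic Hilbert-transform flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $u_t+(uHu)_x=\nu u_{xx}$ on the circle, starting from an arbitrary probability measure. At every time, the viscous and inviscid solutions give each arc masses that differ by at most $\pi\nu$. The constant $\pi$ is optimal. We deduce the optimal time-uniform rate $\nu^{1/2+1/(2p)}$ in every Wasserstein distance $W_p$ with $p<\infty$, and the optimal rate $\nu^{1/4}$ in $L^\infty$. We also obtain an optimal $C^{1/3}$ smoothing estimate that is independent of the viscosity.

## 1. Introduction

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$ and $\nu\ge0$. Consider

$$u_t+(uHu)_x=\nu u_{xx},\qquad Hu(x)=\frac1{2\pi}\,\mathrm{p.v.}\!\int_{\mathbb T}\cot\frac{x-y}{2}\,u(y)\,dy. \tag{1}$$

A *weak solution* is a weakly continuous curve $(\mu_t)_{t\ge0}$ in $\mathcal P(\mathbb T)$ such that, for all $\varphi\in C^\infty(\mathbb T)$,

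$$\frac d{dt}\int\varphi\,d\mu_t=\nu\int\varphi''d\mu_t+\frac1{4\pi}\iint\cot\frac{x-y}2\,\big(\varphi'(x)-\varphi'(y)\big)\,d\mu_t\,d\mu_t. \tag{2}$$

The integrand is extended continuously to the diagonal. For each $\mu_0\in\mathcal P(\mathbb T)$ there is exactly one weak solution $\mu^\nu_t$; Section 3 includes a proof. We write $u^\nu(t)$ for its density.

### Previous results

Ferreira and Valencia-Guevara [9] construct $\mu^\nu_t$ as the $W_2$-gradient flow of

$$\mathcal F_\nu(\mu)=\nu\int u\log u-\frac1{2\pi}\iint\log\Big|\sin\frac{x-y}2\Big|\,d\mu\,d\mu .$$

Here and in (2), the constants are normalized to match (1). Their Theorem 4.1 gives absolute continuity for $\nu>0$, absence of atoms for $\nu=0$, and convergence to equilibrium with an $O(1/t)$ bound on the excess energy. Their Theorem 4.3 gives $\mu^\nu_t\to\mu^0_t$, locally uniformly in time and without a rate. The corresponding theory on the line is in [4].

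The strongest other results I know are the following.

* **Fixed $\nu>0$.** Cépa and Lépingle [5] proved well-posedness, analyticity of the density and convergence to the uniform law. For exponential relaxation of periodic logarithmic and Riesz flows, see [8].
* **The case $\nu=0$.** On the line, Biane [2] proved the optimal $C^{1/3}$ regularity by subordination. Zhong [12] gave the subordination description on the circle. Bertucci and Pesce [1] proved $L^\infty$ smoothing on the circle by PDE methods. Pesce [11] proved uniform convergence to equilibrium and an $L^3_tC^{1/3}_x$ bound, using energy estimates that also hold with viscosity.
* **The inviscid limit.** The standard convexity argument gives $W_2(\mu^\nu_t,\mu^0_t)\le\sqrt{2\nu t}$; see (18) below. The rate $\sqrt\nu$ is proved for aggregation equations with $\lambda$-convex potentials in [10]. I know of no better rate for (1) with general data. For comparison, the optimal rate for real quadratic Hamilton–Jacobi equations is $\nu|\log\nu|$ [7].

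### Main results

Let $[\,\cdot\,]_{1/3}$ denote the Hölder seminorm, and put

$$\operatorname{disc}(\mu,\mu')=\sup_{I\text{ an arc}}|\mu(I)-\mu'(I)|.$$

In Theorems 1 and 2, $C$ is an absolute constant, and $C_k$, $C_p$ depend only on their subscripts.

**Theorem 1 (regularity and relaxation).** For all $\mu_0\in\mathcal P(\mathbb T)$, $\nu\ge0$ and $t>0$, the measure $\mu^\nu_t$ has a continuous density, and

$$[u^\nu(t)]_{1/3}+[Hu^\nu(t)]_{1/3}\le Ct^{-2/3}. \tag{3}$$

For $t\ge50$ and every $k\ge0$,

$$\Big\|u^\nu(t)-\frac1{2\pi}\Big\|_{C^k}\le C_k\,e^{-(\nu+\frac1{2\pi})t}. \tag{4}$$

**Theorem 2 (inviscid limit).** For all $\mu_0\in\mathcal P(\mathbb T)$, $\nu>0$ and $t>0$:

* (a) $\operatorname{disc}(\mu^\nu_t,\mu^0_t)\le\pi\nu$.
* (b) $W_p(\mu^\nu_t,\mu^0_t)\le C_p\,\nu^{\frac12+\frac1{2p}}$ for $1\le p<\infty$. In particular, $W_2(\mu^\nu_t,\mu^0_t)\le C\nu^{3/4}$.
* (c) $\|u^\nu(t)-u^0(t)\|_\infty+\|Hu^\nu(t)-Hu^0(t)\|_\infty\le C\nu^{1/4}t^{-1/2}$.

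**Theorem 3 (optimality).**

* (a) At $t=2\pi$, we have $\nu^{-1}\sup_{\mu_0}\operatorname{disc}(\mu^\nu_t,\mu^0_t)\to\pi$ as $\nu\to0$.
* (b) Fix $1\le p<\infty$ and a sufficiently small $t>0$. There is $c>0$ such that $\sup_{\mu_0}W_p(\mu^\nu_t,\mu^0_t)\ge c\,\nu^{\frac12+\frac1{2p}}$ for all small $\nu$.
* (c) For $\mu_0=\delta_0$, there is $c>0$ such that $u^\nu(4\pi,\pi)-u^0(4\pi,\pi)\sim c\,\nu^{1/4}$ as $\nu\to0$.
* (d) The Hölder exponent in (3), the power $t^{-2/3}$ as $t\to0$, and the exponential rate in (4) cannot be improved.

The new statements are Theorem 2, its optimality, and the uniformity in $\nu$ of the fixed-time estimate (3). The case $\nu=0$ of (3) is a periodic version of Biane's estimate. Estimate (4) is elementary, and we need it to make Theorem 2(b) uniform in time. Together these results sharpen [9, Theorem 4.1(iii)–(v) and Theorem 4.3].

We use the known reduction of (1) to a complex Burgers equation, and the Hopf–Cole transform [5, 6]. The Hopf–Cole integral is oscillatory and its saddle point can degenerate, so ordinary saddle-point asymptotics are not uniform in $\mu_0$. The main new ingredient is Lemma 4. It shows that the normalized integral always lies in the sector $|\arg|\le\pi/4$.

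## 2. The sector lemma

Write $\mathbb C_+=\{\operatorname{Im}w>0\}$.

**Lemma 4.** Let $G$ be bounded and holomorphic on $\{\operatorname{Im}w>-2\varepsilon\}$ for some $\varepsilon>0$, with $\sup_{\mathbb R}\operatorname{Im}G<0$. Let $g'=G$ and

$$S(w)=aw^2+bw+g(w),\qquad a>0,\ b\in\mathbb R .$$

1. $S'$ has exactly one zero $\omega$ in $\overline{\mathbb C}_+$. It satisfies $\operatorname{Im}\omega>0$ and $\operatorname{Re}S''(\omega)>0$.
2. Put $\Phi=S-S(\omega)$. For each $r>0$, the equation $\Phi=r$ has exactly two solutions $w_\pm(r)$ in $\overline{\mathbb C}_+$. They are simple and non-real, and $\operatorname{Re}w_-<\operatorname{Re}\omega<\operatorname{Re}w_+$.
3. The chord $\Delta(r)=w_+(r)-w_-(r)$ satisfies $|\arg\Delta(r)|\le\pi/4$.
4. For every $\nu>0$,
$$\int_{\mathbb R}e^{-\Phi(w)/2\nu}\,dw=\int_0^\infty\Delta(2\nu s)\,e^{-s}\,ds. \tag{5}$$

**Proof.** We work in the larger family

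$$S(w)=-\tau w^3+aw^2+bw+g(w),\qquad a,b\in\mathbb R,$$

where either $\tau>0$, or $\tau=0$ and $a>0$. Let $d\in\{2,3\}$ be the degree of the polynomial part. We first prove assertions 1 and 2 for this whole family. We then deform $S$ towards a polynomial in such a way that $\arg\Delta$ increases.

*Step 1: the critical point.* On $\mathbb R$, the function $S'$ takes values in the open lower half-plane. Its argument changes along $\mathbb R$ by $\pi$ if $d=2$, and by $0$ if $d=3$. A large upper semicircle contributes $(d-1)\pi$ in the limit. Hence $S'$ has exactly one zero $\omega\in\overline{\mathbb C}_+$, and this zero is simple and non-real.

The function

$$P(w)=\frac{S'(w)}{(w-\omega)(w-\bar\omega)}$$

is bounded and holomorphic on $\overline{\mathbb C}_+$, and $\operatorname{Im}P<0$ on $\mathbb R$. Therefore $\operatorname{Im}P<0$ on $\overline{\mathbb C}_+$. In particular, $S''(\omega)=2i(\operatorname{Im}\omega)P(\omega)$ has positive real part.

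On the half-line $L=\{\operatorname{Re}\omega+iv:v\ge0\}$ we have

$$\frac d{dv}\operatorname{Re}S=\big(v^2-(\operatorname{Im}\omega)^2\big)\operatorname{Im}P .$$

Thus $\operatorname{Re}S$ attains its maximum over $L$ at $\omega$, and $\operatorname{Re}\Phi\le0$ on $L$.

*Step 2: the two solutions.* Along $\mathbb R$, the function $\operatorname{Im}\Phi$ decreases strictly from $+\infty$ to $-\infty$. Let $y_0$ be its zero.

For real $r\ne\Phi(y_0)$, the curve $\Phi(y)-r$ starts in the direction of $+1$, crosses the real axis only at $y=y_0$, and ends in the direction of $(-1)^d$. Its argument changes by $(4-d)\pi$ if $r>\Phi(y_0)$, and by $(2-d)\pi$ if $r<\Phi(y_0)$. The large semicircle contributes $d\pi$. So $\Phi-r$ has two zeros in $\mathbb C_+$ in the first case and one in the second, counted with multiplicity.

Since $\omega$ is a double zero of $\Phi$, there are at least two zeros for every small real $r$. Hence $\Phi(y_0)<0$. For every $r>0$ there are therefore exactly two zeros, and neither lies on $\mathbb R\cup L$. For small $r$ they are

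$$w_\pm(r)=\omega\pm\sqrt{2r/S''(\omega)}+O(r), \tag{6}$$

which lie on opposite sides of $L$. They stay bounded for bounded $r$, so by continuity they lie on opposite sides of $L$ for all $r>0$.

This proves assertions 1 and 2. The simple zeros $\omega,w_\pm$ depend smoothly on $(\tau,a,b)$, including at $\tau=0$ when $a>0$.

*Step 3: a monotone deformation.* Fix $r>0$ and a member of the family with $\tau=\tau_0>0$. Put

$$\theta=\arg\Delta\in\Big(-\frac\pi2,\frac\pi2\Big),\qquad y_*=\frac{\operatorname{Im}(w_+w_-)}{\operatorname{Im}(w_++w_-)} .$$

The number $y_*$ is a convex combination of $\operatorname{Re}w_+$ and $\operatorname{Re}w_-$. Using $\tau$ as the time variable, solve

$$\dot a=2\operatorname{Re}\omega+y_*,\qquad \dot b=-|\omega|^2-2y_*\operatorname{Re}\omega .$$

The solution exists for all $\tau\ge\tau_0$. Indeed, let $R=(1+a^4+b^2)^{1/4}$. On a bounded $\tau$-interval, the equations $S'(\omega)=0$ and $\Phi(w_\pm)=r$ give $|\omega|+|w_\pm|=O(R)$. Thus $\dot a=O(R)$, $\dot b=O(R^2)$ and $\dot R=O(R)$.

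By construction, and since $S'(\omega)=0$,

$$\partial_\tau\Phi(w)=-(w-\omega)(w-\bar\omega)(w-y_*).$$

Differentiating $\Phi(w_\pm)=r$ gives $\dot w_\pm=(w_\pm-y_*)f(w_\pm)$, where $f=1/P$. The function $f$ is holomorphic on $\overline{\mathbb C}_+$ and equals $-1/(3\tau)+O(1/|w|)$ at infinity. On $\mathbb R$ it satisfies $0<\operatorname{Im}f(s)=O(s^{-2})$. Hence

$$f(w)=-\frac1{3\tau}+\frac1\pi\int_{\mathbb R}\frac{\operatorname{Im}f(s)}{s-w}\,ds,$$

and consequently

$$\frac{\dot\Delta}{\Delta}=-\frac1{3\tau}+\frac1\pi\int_{\mathbb R}\frac{(s-y_*)\operatorname{Im}f(s)}{(s-w_+)(s-w_-)}\,ds .$$

The choice of $y_*$ gives $\operatorname{Im}[(s-w_+)(s-w_-)]=-(s-y_*)\operatorname{Im}(w_++w_-)$. Therefore

$$\dot\theta=\frac{\operatorname{Im}(w_++w_-)}{\pi}\int_{\mathbb R}\frac{(s-y_*)^2\operatorname{Im}f(s)}{|s-w_+|^2|s-w_-|^2}\,ds\ \ge0 .$$

*Step 4: the limit $\tau\to\infty$.* Let $k=S''(\omega)/2$. By Cauchy's estimates, $G'$ and $G''$ are bounded on $\{\operatorname{Im}w\ge-\varepsilon\}$. So, uniformly in $\tau$,

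$$\Phi(\omega+\xi)=k\xi^2-\tau\xi^3+O(|\xi|^3)\qquad(|\xi|\le\varepsilon).$$

Moreover $\operatorname{Re}k>0$, and $\operatorname{Im}k=-3\tau\operatorname{Im}\omega+\frac12\operatorname{Im}G'(\omega)$ is bounded above.

Define $\ell>0$ by $|k|\ell^2+\tau\ell^3=r$. Then $\ell\to0$. Along a sequence $\tau\to\infty$,

$$r^{-1}\Phi(\omega+\ell\zeta)\longrightarrow T(\zeta)=\alpha\zeta^2-\beta\zeta^3$$

locally uniformly in $\mathbb C$, where

$$\operatorname{Re}\alpha\ge0,\qquad \operatorname{Im}\alpha\le0,\qquad\beta\ge0,\qquad|\alpha|+\beta=1 .$$

Choose a circle centred at $0$ on which $|T|>2$. The curves $(w_\pm(r')-\omega)/\ell$, $0<r'\le r$, start at $0$. For large $\tau$ they cannot meet this circle. Passing to a subsequence, we obtain

$$(w_\pm(r)-\omega)/\ell\to\zeta_\pm,\qquad T(\zeta_\pm)=1 .$$

Since $\operatorname{Re}T\le0$ on $i\mathbb R$, the equation $T=1$ has no root there. Hence $\operatorname{Re}\zeta_-<0<\operatorname{Re}\zeta_+$, and $\theta\to\arg(\zeta_+-\zeta_-)$. We claim that

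$$\operatorname{Re}\big[(\zeta_+-\zeta_-)^2\big]\ge0. \tag{7}$$

If $\beta=0$, then $(\zeta_+-\zeta_-)^2=4/\alpha$ and (7) follows.

If $\beta>0$, a positive rescaling of $\zeta$ turns $T=1$ into $\zeta^3-\alpha\zeta^2+1=0$, with the same sign conditions on $\alpha$. Let $\zeta_0$ be the third root. Moving $\alpha$ to $0$ along a segment creates no root on $i\mathbb R$. So exactly one root lies in the left half-plane, and $\operatorname{Re}\zeta_0>0$. Also $\operatorname{Im}\zeta_0\le0$, since otherwise Hurwitz's theorem would give a third zero of $\Phi-r$ in $\mathbb C_+$.

Write $q=1/\zeta_0=\varrho e^{i\psi}$, with $0\le\psi<\pi/2$. Vieta's formulas give

$$\zeta_+\zeta_-=-q,\qquad\zeta_++\zeta_-=q^2,\qquad\alpha=q^2+q^{-1}.$$

Thus

$$\operatorname{Re}\big[(\zeta_+-\zeta_-)^2\big]=\operatorname{Re}(q^4+4q)=\varrho\,(\varrho^3\cos4\psi+4\cos\psi).$$

This is positive if $\cos4\psi\ge0$. Otherwise $\pi/8<\psi<3\pi/8$, so $\cos^2\psi>(2-\sqrt2)/4>1/8$. In that case

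$$0\ge\operatorname{Im}\alpha=\varrho^{-1}\sin\psi\,(2\varrho^3\cos\psi-1)$$

gives $\varrho^3\le1/(2\cos\psi)<4\cos\psi$. This proves (7).

*Step 5: conclusion.* Steps 3 and 4 show that $\theta\le\pi/4$ for every member of the family with $\tau>0$. By continuity, this also holds when $\tau=0$ and $a>0$. In that case $\overline{S(-\bar w)}$ satisfies the same hypotheses, and its chord is $\overline{\Delta(r)}$. Hence $\theta\ge-\pi/4$ as well, which proves assertion 3.

Finally, when $\tau=0$ we have $\Phi(w)=aw^2+O(1+|w|)$. Therefore

$$w_\pm(r)=\pm\sqrt{r/a}+O(1)\qquad(r\to\infty). \tag{8}$$

By Cauchy's theorem we may replace $\mathbb R$ by the union of the two curves $w_\pm$. The connecting vertical segments have bounded length, and $\operatorname{Re}\Phi\to+\infty$ on them. The integral becomes $\int_0^\infty e^{-r/2\nu}\Delta'(r)\,dr$, and integration by parts gives (5). ∎

## 3. Representation of solutions and the discrepancy bound

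For a weak solution, put $m_n(t)=\int e^{-inx}d\mu^\nu_t$. Taking $\varphi=e^{-inx}$ in (2) gives

$$\dot m_n=-\Big(\nu n^2+\frac n{2\pi}\Big)m_n-\frac n{2\pi}\sum_{j=1}^{n-1}m_jm_{n-j},\qquad n\ge1. \tag{9}$$

This system is triangular, so weak solutions are unique. It also shows that $m_n(t)$ is a polynomial in $m_1(0),\dots,m_n(0)$.

For $z\in\mathbb C_+$, define the *potential* and its derivative by

$$g^\nu(t,z)=-\frac{iz}{2\pi}+\frac t{8\pi^2}-\frac1\pi\sum_{n\ge1}\frac{m_n(t)}n e^{inz},\qquad G^\nu=\partial_zg^\nu=\frac1{2\pi}\int\cot\frac{z-s}2\,d\mu^\nu_t(s). \tag{10}$$

Then $-\operatorname{Im}G^\nu>0$ is the Poisson extension of $\mu_t^\nu$. If $G^\nu$ is continuous up to $\mathbb R$, its boundary value is $Hu^\nu-iu^\nu$. We write $g_0,G_0$ for these functions at $t=0$.

Call $\mu_0$ *regular* if it has a positive real-analytic density. Let $K_s(\xi)=(4\pi s)^{-1/2}e^{-\xi^2/4s}$.

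**Proposition 5.** A weak solution exists for all $\mu_0$ and all $\nu\ge0$. For $t>0$ and $z\in\mathbb C_+$, there is a unique $\omega\in\mathbb C_+$ with $\omega+tG_0(\omega)=z$. It is a simple root, and

$$g^0(t,z)=g_0(\omega)+\frac{(z-\omega)^2}{2t},\qquad G^0(t,z)=G_0(\omega). \tag{11}$$

For $\nu>0$ and any $h>0$,

$$e^{-g^\nu(t,z)/2\nu}=\phi(t,z):=\int_{\mathbb R+ih}K_{\nu t}(z-w)\,e^{-g_0(w)/2\nu}\,dw, \tag{12}$$

and

$$\big|\operatorname{Im}\big(g^\nu(t,z)-g^0(t,z)\big)\big|\le\frac{\pi\nu}2. \tag{13}$$

For regular data, $u^\nu$ is smooth and positive on $[0,\infty)\times\mathbb T$, and these formulas also hold for real $z$.

**Proof.** The function $\phi(t,\cdot)$ is entire and independent of $h$, because $\operatorname{Re}g_0$ is periodic.

Suppose first that $\mu_0$ is regular. Given $z=x+iy$ with $y\ge0$, apply Lemma 4 to

$$S(w)=\frac{(x-w)^2}{2t}+g_0(w+iy).$$

Every solution $\omega\in\overline{\mathbb C}_+$ of $\omega+tG_0(\omega)=z$ has $\operatorname{Im}\omega>y$. Such solutions therefore correspond exactly to the critical points $\omega-iy$ of $S$. Hence $\omega$ exists, is unique and is simple. By the implicit function theorem, it is holomorphic in $z$ and smooth on $[0,\infty)\times\overline{\mathbb C}_+$.

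For the moment, *define* $g^0$ by (11). By (5),

$$A(t,z):=\phi(t,z)\,e^{g^0(t,z)/2\nu}=\frac1{\sqrt{4\pi\nu t}}\int_0^\infty\Delta(2\nu s)e^{-s}\,ds. \tag{14}$$

Lemma 4 shows that $A\ne0$ and $|\arg A|\le\pi/4$. For $\nu>0$, *define* $g^\nu=g^0-2\nu\log A$, using the principal logarithm. Then (12) and (13) hold.

For every $\nu\ge0$, the function $g^\nu$ is smooth on $[0,\infty)\times\overline{\mathbb C}_+$, equals $g_0$ at $t=0$, and solves

$$g_t+\tfrac12g_z^2=\nu g_{zz}. \tag{15}$$

For $\nu=0$, this follows by differentiating (11). For $\nu>0$, it follows from $\phi_t=\nu\phi_{zz}$.

The function $g_0(w)+iw/2\pi$ is periodic and tends to $0$ at $i\infty$. By (11), the same is true of $g^0+iz/2\pi-t/8\pi^2$. Taking $h=\operatorname{Im}z$ in (12), we see that $A$ is periodic and tends to $1$ at $i\infty$. Thus $g^\nu$ has an expansion of the form (10).

On $\mathbb R$ we therefore have $g^\nu_z=Hu-iu$ for a smooth real function $u$ of integral one. The imaginary part of (15), differentiated in $x$, is (1). The minimum principle gives $u>0$. This settles the regular case.

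For general $\mu_0$, let $m_n(t)$ solve (9). The Poisson regularization of $\mu_0$, with coefficients $e^{-n\varepsilon}m_n(0)$, is regular. By (9), its solution has coefficients $e^{-n\varepsilon}m_n(t)$. As $\varepsilon\to0$, these solutions converge weakly at each time. The time-integrated form of (2) passes to the limit, since its kernel is continuous. This gives a weak solution. The potentials of the regularized solutions are $g^\nu(t,z+i\varepsilon)-\varepsilon/2\pi$, so the assertions on $\mathbb C_+$ follow from the regular case. ∎

**Proof of Theorem 2(a).** Let $D$ be the periodic, mean-zero primitive of $\mu^\nu_t-\mu^0_t$. By (10), its Poisson extension is

$$-\operatorname{Im}(g^\nu-g^0)=2\nu\arg A .$$

By (13), $|D|\le\pi\nu/2$ almost everywhere. The one-sided limits of $D$ satisfy the same bound. For any arc $I$, the number $(\mu^\nu_t-\mu^0_t)(I)$ is a difference of two such limits. ∎

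The function $D$ has mean zero and oscillation at most $1$, so also $|D|\le1$. Hence

$$|\arg A|\le\min\Big(\frac\pi4,\frac1{2\nu}\Big)\qquad\text{on }\mathbb C_+. \tag{16}$$

## 4. Uniform regularity and the $L^\infty$ rate

We begin with a periodic version of Biane's estimate [2].

**Lemma 6.** For $t>0$ and $z,z'\in\mathbb C_+$,

$$|G^0(t,z)-G^0(t,z')|\le7\,t^{-2/3}|z-z'|^{1/3}.$$

**Proof.** Let $y=\operatorname{Im}z$ and $v=\operatorname{Im}\omega$. Extend $\mu_0$ periodically to $\mathbb R$, and put $I_j=\frac1\pi\int_{\mathbb R}|\omega-s|^{-j}d\mu_0(s)$. Then $-\operatorname{Im}G_0(\omega)=vI_2$, and

$$G_0'(\omega)=-\frac1\pi\int_{\mathbb R}\frac{d\mu_0(s)}{(\omega-s)^2}=-\frac1{4\pi}\int_{\mathbb T}\frac{d\mu_0(s)}{\sin^2\frac{\omega-s}2}.$$

Since $y=v(1-tI_2)>0$, we have $|G_0'(\omega)|\le I_2\le1/t$.

For $|\operatorname{Re}w|\le\pi$ we have $|\sin(w/2)|\ge|w|/\pi$. By Cauchy–Schwarz, $|G_0'(\omega)|^2\le\frac{\pi^3}{16}I_4\le2I_4$. Hence $|G_0'(\omega)|^3\le2I_4/t$. Also,

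$$\operatorname{Re}\big(1+tG_0'(\omega)\big)=\frac yv+2tv^2I_4\ \ge\ y^{2/3}(2tI_4)^{1/3}.$$

Consequently

$$|\partial_zG^0|=\frac{|G_0'(\omega)|}{|1+tG_0'(\omega)|}\le(ty)^{-2/3}.$$

Let $\delta=|z-z'|$, and integrate along the polygon with vertices $z$, $z+i\delta$, $z'+i\delta$, $z'$. Its three sides contribute at most $3$, $1$ and $3$ times $t^{-2/3}\delta^{1/3}$. ∎

**Proposition 7.** Let $\nu,t>0$ and $\eta=t^{1/2}\min(\nu^{3/4},\nu^{1/2})$. There is an absolute constant $C$ such that, on $\mathbb C_+$,

$$|G^\nu-G^0|\le Ct^{-2/3}\eta^{1/3},\qquad|\partial_zG^\nu|\le Ct^{-2/3}\eta^{-2/3}.$$

**Proof.** Put $\kappa=t^{-2/3}\eta^{4/3}/\nu=\min(1,\nu^{-1/3})$, and note that $\eta^2/\nu\le t$.

Fix $z\in\mathbb C_+$ and let $\Gamma=G^0(t,z)$. For $0\le\sigma\le\frac12$, set

$$t_\sigma=t-\sigma\eta^2/\nu\ge t/2,\qquad z_\sigma=z-(t-t_\sigma)\Gamma\in\mathbb C_+ .$$

All the points $(t_\sigma,z_\sigma)$ have the same $\omega$. Hence $G^0(t_\sigma,z_\sigma)=\Gamma$ and $g^0(t_\sigma,z_\sigma)=g_0(\omega)+t_\sigma\Gamma^2/2$. Define the entire functions

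$$f_\sigma(\zeta)=\phi(t_\sigma,z_\sigma+\eta\zeta)\,\exp\frac{g^0(t_\sigma,z_\sigma)+\Gamma\eta\zeta}{2\nu}.$$

The semigroup property of the heat kernel, followed by completing the square, gives for $\sigma>0$

$$f_0(\zeta)=\int_{\mathbb R}K_\sigma(\zeta-i-s)\,f_\sigma(s+i)\,ds,\qquad\zeta\in\mathbb C .$$

For $\zeta\in\mathbb C_+$,

$$\frac{f_\sigma'}{f_\sigma}(\zeta)=\partial_\zeta\log A(t_\sigma,z_\sigma+\eta\zeta)-\frac\eta{2\nu}\big(G^0(t_\sigma,z_\sigma+\eta\zeta)-\Gamma\big).$$

By (16), $|\arg A|\le\kappa\pi/4$, so $A^{2/\kappa}$ has nonnegative real part. We bound the first term by the Schwarz–Pick lemma and the second by Lemma 6:

$$\Big|\frac{f_\sigma'}{f_\sigma}(\zeta)\Big|\le\kappa\Big(\frac1{2\operatorname{Im}\zeta}+6|\zeta|^{1/3}\Big). \tag{17}$$

Let $B(s)=7(|s|+|s|^{4/3})$. Integrating (17) along $\mathbb R+i$ gives

$$\Big|\frac{f_\sigma(s+i)}{f_\sigma(i)}-1\Big|\le e^{\kappa B(s)}-1\le\kappa\big(e^{B(s)}-1\big).$$

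Fix an absolute $\sigma\in(0,\frac12]$ so small that $\int K_\sigma(s)(e^{B(s)}-1)\,ds\le\frac12$. Put $f=f_0/f_\sigma(i)$. The convolution formula gives $|f(i)|\ge\frac12$, and $|f-1|\le C\kappa$ on $|\zeta|\le2$. By Cauchy's estimates,

$$|f'|+|f''|\le C_1\kappa\qquad\text{on }|\zeta|\le1,$$

with $C_1$ absolute.

Integrating (17) from $i$ down to $iy$ gives $|f(iy)|\ge e^{-6}y^{1/2}$ for $0<y\le1$. Therefore $|f(0)|\ge e^{-6}y^{1/2}-C_1y$. Choosing a small absolute $y$ bounds $|f(0)|$ below by a positive absolute constant.

It follows that $|(\log f)'(0)|+|(\log f)''(0)|\le C\kappa$. On the other hand, (12) gives

$$(\log f)'(0)=-\frac\eta{2\nu}\big(G^\nu(t,z)-\Gamma\big),\qquad(\log f)''(0)=-\frac{\eta^2}{2\nu}\,\partial_zG^\nu(t,z).$$

Both estimates follow from the definition of $\kappa$. ∎

**Proof of (3) and of Theorem 2(c).** We claim that for all $\nu\ge0$,

$$|G^\nu(t,z)-G^\nu(t,z')|\le Ct^{-2/3}|z-z'|^{1/3}.$$

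For $\nu=0$, this is Lemma 6. For $\nu>0$ and $|z-z'|\le\eta$, it follows from the derivative bound in Proposition 7. For $|z-z'|\ge\eta$, it follows from the first bound in Proposition 7 and Lemma 6.

Thus $G^\nu$ extends continuously to $\mathbb R$, the measure $\mu^\nu_t$ has a continuous density, and (3) holds. Theorem 2(c) follows from $t^{-2/3}\eta^{1/3}\le\nu^{1/4}t^{-1/2}$. ∎

## 5. Relaxation and the Wasserstein rates

**Proof of (4).** Let $\gamma=\nu+\frac1{2\pi}$ and $b_n(t)=e^{n\gamma t}|m_n(t)|$. Duhamel's formula for (9) gives

$$b_n(t)\le1+\frac n{2\pi}\int_0^t\sum_{j=1}^{n-1}b_jb_{n-j}\,ds .$$

We claim that $b_n(t)\le B_n(t):=n^{-2}(8(1+t))^{n-1}$. This is clear for $n=1$. For $n\ge2$ we have $1\le B_n/2$ and

$$\sum_{j=1}^{n-1}\frac1{j^2(n-j)^2}=\frac1{n^2}\sum_{j=1}^{n-1}\Big(\frac1j+\frac1{n-j}\Big)^2\le\frac{2\pi^2}{3n^2}.$$

By induction, the integral term is at most $\frac{\pi n}{24(n-1)}B_n\le B_n/2$. This proves the claim.

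For $t\ge50$ we have $8(1+t)e^{-t/2\pi}\le\frac12$. Hence $|m_n(t)|\le2^{1-n}e^{-\gamma t}$. Summing the Fourier series proves (4). It also shows that $u^\nu(t)\ge1/(4\pi)$ for $t\ge50$. ∎

**Proof of Theorem 2(b).** Since $W_p\le\pi$, we may assume $\nu\le1$. Since $W_p$ is weakly continuous on $\mathcal P(\mathbb T)$, we may assume by Poisson regularization that $\mu_0$ is regular.

On $\mathbb R$, put $F^\nu=-\operatorname{Im}g^\nu$. Then $F^\nu_x=u^\nu>0$ and $F^\nu(t,x+2\pi)=F^\nu(t,x)+1$. By (15),

$$F^\nu_t+u^\nu Hu^\nu=\nu u^\nu_x .$$

The inverse function $X^\nu(t,\cdot)$ therefore satisfies

$$X^\nu_t(s)=\frac1{2\pi}\,\mathrm{p.v.}\!\int_0^1\cot\frac{X^\nu(s)-X^\nu(s')}2\,ds'-\nu\,\partial_s\Big(\frac1{X^\nu_s}\Big).$$

The function $Z=X^\nu-X^0$ is $1$-periodic and vanishes at $t=0$. Put $M_p(t)=\int_0^1|Z|^p\,ds$. Modulo $2\pi$, the pair $(X^\nu,X^0)$ couples $\mu_t^\nu$ and $\mu_t^0$, so $W_p^p\le M_p$.

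Computing the area between the two graphs over one period and using (13), we get

$$M_1(t)=\int_0^{2\pi}|F^\nu-F^0|\,dx\le\pi^2\nu .$$

Let $\Psi$ be convex and $C^2$. After symmetrization, the interaction terms contribute to $\frac d{dt}\int_0^1\Psi(Z)\,ds$ the quantity

$$\frac1{4\pi}\iint_{[0,1]^2}\big(\Psi'(Z(s))-\Psi'(Z(s'))\big)\Big(\cot\frac{X^\nu(s)-X^\nu(s')}2-\cot\frac{X^0(s)-X^0(s')}2\Big)ds\,ds' .$$

This is nonpositive, because $\cot(\cdot/2)$ decreases on $(0,2\pi)$ and on $(-2\pi,0)$. This is the displacement convexity used in [4, 9]. The viscous term contributes

$$\nu\int_0^1\Psi''(Z)\Big(1-\frac{X^0_s}{X^\nu_s}\Big)ds .$$

Hence

$$\frac d{dt}\int_0^1\Psi(Z)\,ds\le\nu\int_0^1\Psi''(Z)\,ds. \tag{18}$$

The choice $\Psi(Z)=Z^2$ gives the standard bound $W_2^2\le2\nu t$. We use instead $\dot M_{p+2}\le(p+2)(p+1)\nu M_p$, starting from the bound on $M_1$. Induction gives

$$M_{2j+1}(t)\le\pi^2\,\frac{(2j+1)!}{j!}\,\nu\,(\nu t)^j,\qquad j\ge0 .$$

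Hölder's inequality between consecutive odd integers then gives $M_p(t)\le C_p\,\nu(\nu t)^{(p-1)/2}$ for every $p\ge1$. This proves (b) for $t\le50$.

For $t\ge50$ we have $F^0_x\ge1/(4\pi)$. Therefore $|Z|\le4\pi\|F^\nu-F^0\|_\infty\le2\pi^2\nu$, which proves (b) for these times too. ∎

## 6. Proof of Theorem 3

For fixed $(t,z)$, let $\langle f\rangle$ denote the integral in (12) with an extra factor $f(w)$, divided by $\phi(t,z)$.

### (a) The constant $\pi$

Fix regular data, a time $t>0$ and a real $x$. By (6) and (8), $\Delta(r)=O(\sqrt r)$ on $(0,\infty)$. Dominated convergence in (14) gives $A\to(1+tG_0'(\omega))^{-1/2}$ as $\nu\to0$. Hence

$$D(x)/\nu\longrightarrow-\arg\big(1+tG_0'(\omega)\big).$$

Take $t=2\pi$, $b>0$ and $\varepsilon=b-\tanh b$. Let $\mu_0$ be the Poisson regularization of $\delta_0$ with

$$G_0(w)=\frac1{2\pi}\cot\frac{w+i\varepsilon}2 .$$

For $x=\frac\pi2+\operatorname{sech}b$, direct substitution gives $\omega=\frac\pi2+i\tanh b$ and

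$$1+tG_0'(\omega)=\frac{i\sinh b}{1+i\sinh b}.$$

The solutions are even, so $D$ is odd. Thus

$$\nu^{-1}(\mu^\nu_t-\mu^0_t)([-x,x])\longrightarrow-\pi+2\arctan(\sinh b).$$

Letting $b\to0$ and using Theorem 2(a) proves the assertion.

### (b) The Wasserstein exponents

We place a small amount of mass, oscillating on the diffusive scale $\sqrt\nu$, in an otherwise empty arc.

Fix a smooth probability density $\rho$ on $\mathbb T$ that vanishes on $[-2,2]$. Let $g_\rho$ be its potential, given by (10) at time $0$, and let $G_\rho=g_\rho'$. The function $G_\rho$ is smooth on $\overline{\mathbb C}_+$. It is real on $(-2,2)$ and extends holomorphically across that interval. Fix $t>0$ so small that

$$t|G_\rho|\le\tfrac12,\qquad t|G_\rho'|\le\tfrac12\qquad\text{on }\overline{\mathbb C}_+ .$$

Constants below may depend on $\rho$, $t$ and $p$.

Let $N=\lceil\nu^{-1/2}\rceil$ and $k=1-1/N$. For complex $\lambda$ with $|\lambda|<1$, take

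$$u_0=k\rho+\frac{1+\operatorname{Re}(\lambda e^{iNx})}{2\pi N},\qquad\text{so that}\qquad g_0(w)=kg_\rho(w)-\frac{iw}{2\pi N}-\frac{\lambda e^{iNw}}{2\pi N^2}.$$

By continuity, (11) and (12) hold for real $z$, and we may take $h=0$ in (12). Let $I=[-1,1]$.

*The mass in $I$.* Let $x\in I$ and let $N$ be large. Then $|\operatorname{Re}\omega|<2$, so $v=\operatorname{Im}\omega=tu^0(t,x)$ satisfies

$$v=-t\operatorname{Im}G_0(\omega)\le\frac v2+\frac t{\pi N}.$$

Thus $u^0(t,x)\le2/(\pi N)$ on $I$. Together with Theorem 2(a), this gives

$$\mu^0_t(I)+\mu^\nu_t(I)\le C/N. \tag{19}$$

*Dependence on $\lambda$.* Put $E(x,\lambda)=g^\nu(t,x)-g^0(t,x)$. This function is holomorphic in $\lambda$. Indeed, at $x+iy$ with $y>0$, the series (10) is a uniformly convergent series of polynomials in $\lambda$. The limit $y\to0$ is uniform in $\lambda$, since $G^\nu$ and $G^0$ are bounded uniformly in the data by (3).

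Differentiating (11) and (12) at $\lambda=0$ gives

$$\partial_\lambda E(x,0)=\frac{e^{iN\omega}-\langle e^{iNw}\rangle}{2\pi N^2}.$$

We evaluate both terms as $\nu\to0$, uniformly for $x\in I$.

Let $Y$ be the inverse of the real map $s\mapsto s+tkH\rho(s)$. On $I$ we have $|Y|\le\frac32$ and $\frac23\le Y'\le2$. The function $Y$ extends holomorphically, with uniform bounds, to a neighbourhood of $I$ that is independent of $N$. At $\lambda=0$ we have $\omega=Y(x+\frac{it}{2\pi N})$. Hence

$$e^{iN\omega}=e^{iNY(x)}\big(e^{-tY'(x)/2\pi}+o(1)\big).$$

The weight defining $\langle\cdot\rangle$ on $\mathbb R$ is

$$\exp\Big(-\frac{V(w)}{2\nu}+\frac{iw}{4\pi N\nu}\Big),\qquad V(w)=\frac{(x-w)^2}{2t}+kg_\rho(w).$$

Here $\operatorname{Re}V''\ge1/(2t)$ on $\mathbb R$, while $V'(Y(x))=0$ and $V''(Y(x))=1/(tY'(x))$.

Substitute $w=Y(x)+\xi/N$ and use $\nu N^2\to1$. After division by its value at $\xi=0$, the weight is dominated by a fixed Gaussian. Locally uniformly in $\xi$, it equals

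$$\exp\Big(-\frac{\xi^2}{4tY'(x)}+\frac{i\xi}{4\pi}\Big)+o(1).$$

The Gaussian integrals give

$$\langle e^{iNw}\rangle=e^{iNY(x)}\big(e^{-tY'(x)(1+\frac1{2\pi})}+o(1)\big).$$

Therefore

$$\partial_\lambda E(x,0)=\frac{e^{iNY(x)}}{2\pi N^2}\big(Q(x)+o(1)\big),\qquad Q=e^{-tY'/2\pi}\big(1-e^{-tY'}\big)\ge c>0 .$$

*A test function.* Fix a smooth nonzero $\chi\ge0$ supported in $I$. Put $\varphi=\chi e^{-iNY}$ and

$$J(\lambda)=\int\varphi\,d(\mu^\nu_t-\mu^0_t)=\int\varphi'(x)\operatorname{Im}E(x,\lambda)\,dx .$$

Since $E$ is holomorphic in $\lambda$,

$$\frac1{2\pi}\int_0^{2\pi}e^{-i\vartheta}J\big(\tfrac12e^{i\vartheta}\big)\,d\vartheta=\frac1{4i}\int\varphi'\,\partial_\lambda E(x,0)\,dx=-\frac1{8\pi N}\Big(\int\chi Y'Q\,dx+o(1)\Big).$$

So $|J(\lambda)|\ge c/N$ for some $\lambda$ with $|\lambda|=\frac12$.

For this $\lambda$, take an optimal coupling of $\mu^\nu_t$ and $\mu^0_t$. Only pairs with at least one point in $I$ contribute to $J$, and by (19) they have mass at most $C/N$. Since $|\varphi'|\le CN$, Hölder's inequality gives

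$$\frac cN\le|J(\lambda)|\le CN\,W_p(\mu^\nu_t,\mu^0_t)\,N^{-(1-1/p)}.$$

Thus $W_p(\mu^\nu_t,\mu^0_t)\ge cN^{-1-1/p}\ge c'\nu^{\frac12+\frac1{2p}}$.

### (c) The $L^\infty$ exponent

Let $\mu_0=\delta_0$ and $t=4\pi$. This is the time at which the gap in the inviscid support closes. The computation below is the familiar Pearcey scaling at that transition; compare [3].

Taking $\omega=\pi+ib$ in (11) gives

$$G^0\Big(4\pi,\ \pi+i\big(b-2\tanh\tfrac b2\big)\Big)=-\frac i{2\pi}\tanh\frac b2. \tag{20}$$

Letting $b\to0$ shows that $u^0(4\pi,\pi)=0$.

In (12), put $z=\pi$ and $w=\pi+\xi$. Up to a constant factor, the integrand is $e^{-\Sigma(\xi)/2\nu}$, where

$$\Sigma(\xi)=\frac{\xi^2}{8\pi}+\frac1\pi\log\cos\frac\xi2=-\frac{\xi^4}{192\pi}+O(\xi^6).$$

Since $G^\nu=-2\nu\phi_z/\phi$, we have $u^\nu(4\pi,\pi)=\operatorname{Im}\langle\xi\rangle/(4\pi)$.

Deform the contour into the two segments $\xi=(\pm1+i)s$, $0\le s\le2$, and the two rays $\xi=\pm s+2i$, $s\ge2$. On the segments,

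$$\operatorname{Re}\Sigma=\frac1{2\pi}\log\frac{\cosh s+\cos s}2\ge cs^4 .$$

On the rays,

$$\operatorname{Re}\Sigma\ge\frac{s^2-4}{8\pi}+\frac1{2\pi}\log\frac{\cosh2-1}2 .$$

Since $\cosh2>3$, the rays contribute an exponentially small amount. Rescaling $s$ by $\nu^{1/4}$ on the segments gives, for $j=0,1$,

$$\int\xi^je^{-\Sigma/2\nu}d\xi\ \sim\ \big((1+i)^{j+1}-(-1+i)^{j+1}\big)\,\nu^{(j+1)/4}\int_0^\infty s^je^{-s^4/(96\pi)}ds .$$

The first factor is $2$ for $j=0$ and $4i$ for $j=1$. Hence $\langle\xi\rangle\sim ic\,\nu^{1/4}$ with $c>0$, which proves (c).

### (d) The exponents in Theorem 1

Since $b-2\tanh(b/2)\sim b^3/12$, formula (20) shows that the Poisson extension of $u^0(4\pi,\cdot)$ at $\pi+iy$ is asymptotic to $cy^{1/3}$ with $c>0$. As $u^0(4\pi,\pi)=0$, this density is not $C^\alpha$ for any $\alpha>1/3$.

By (9), $m_1(t)=e^{-(\nu+\frac1{2\pi})t}m_1(0)$. So the rate in (4) is attained whenever $m_1(0)\ne0$.

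Finally, take $\mu_0=\delta_0$ and $\nu=0$. Then $\int(1-\cos x)\,d\mu^0_t=1-e^{-t/2\pi}=O(t)$. At least half of the mass therefore lies in an arc of length $O(\sqrt t)$, so $\|u^0(t)\|_\infty\ge ct^{-1/2}$. Every probability density on $\mathbb T$ satisfies $\|u\|_\infty\le C(1+[u]_{1/3}^{3/4})$. Hence $[u^0(t)]_{1/3}\ge ct^{-2/3}$ for small $t$. ∎
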